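# Generalized cohesiveness: exact complexity and cone avoidance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$. It is known that there is a $\Delta^0_{n+1}$ $n$-cohesive set and that no $\Pi^0_n$ set is $n$-r-cohesive. We determine the exact level between these bounds. No Boolean combination of $\Sigma^0_n$ sets is $n$-r-cohesive, but some $n$-cohesive set is truth-table reducible to $\emptyset^{(n)}$ and has degree strictly below it. We also prove optimal cone avoidance below $\emptyset^{(n)}$. Finally, we construct a computable coloring whose infinite $\Pi^0_n$ homogeneous sets all have degree $\mathbf 0^{(n)}$, and show that this cannot be extended to differences of two $\Sigma^0_n$ sets.

## 1. Introduction

An infinite set $A\subseteq\omega$ is *$n$-cohesive* if it is almost homogeneous (homogeneous after deleting finitely many elements) for every c.e. 2-coloring of $[\omega]^n$. A coloring is c.e. if one of its color classes is. Using computable colorings instead gives the weaker notion of an *$n$-r-cohesive* set. Throughout, $n\ge2$.

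### Previous results

Hummel and Jockusch [HJ99] introduced these notions. We use the numbering of the arXiv version of their paper. They proved the following.

- There is an $n$-cohesive set $A\le_T\emptyset^{(n)}$ (Theorem 4.1).
- A set $D$ is computable from all $n$-cohesive sets iff $D\le_T\emptyset^{(n-1)}$, and from all $n$-r-cohesive sets iff $D\le_T\emptyset^{(n-2)}$ (Theorem 4.8). This theorem gives no complexity bound on the sets avoiding $D$.
- Some $n$-r-cohesive set $A\le_T\emptyset^{(n)}$ does not compute $\emptyset^{(n-1)}$ (Theorem 4.10).

They also claimed that a $\Pi^0_2$ 2-cohesive set exists. Jockusch and Lakins [JL] refuted this, proving that no $\Pi^0_n$ set is $n$-r-cohesive. See [IT] for a related nonuniformity result.

For a single computable coloring of $[\omega]^n$, Jockusch [J] obtained an infinite $\Pi^0_n$ homogeneous set, and also an infinite homogeneous set $A$ with $A'\le_T\emptyset^{(n)}$. Both results extend to c.e. colorings [HJ01]. Computable colorings of pairs have infinite homogeneous sets that avoid a given nontrivial cone [SS], are low$_2$ [CJS], or both [DJ]. On the other hand, for some computable coloring of pairs, every infinite $\Pi^0_2$ homogeneous set $A$ satisfies $\emptyset''\le_T A\oplus\emptyset'$ [HJ99, Corollary 2.11].

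### New results

**Theorem 1.**

(a) No $n$-r-cohesive set is a Boolean combination of $\Sigma^0_n$ sets.

(b) There is an $n$-cohesive set $A$ with $A\le_{tt}\emptyset^{(n)}$ and $A<_T\emptyset^{(n)}$.

Thus both kinds of sets first appear at level $\omega$ of the Ershov hierarchy over $\emptyset^{(n-1)}$. For a finer statement, call $A$ *$h$-approximable* if it has a $\emptyset^{(n-1)}$-computable approximation that starts with the empty set and changes at most $h(x)$ times at each $x$.

**Corollary.** Let $h$ be computable and nondecreasing. An $h$-approximable $n$-cohesive set exists if and only if $h$ is unbounded. The same holds for $n$-r-cohesive sets.

**Theorem 2.**

(a) If $D\not\le_T\emptyset^{(n-1)}$, there is an $n$-cohesive $A\le_T\emptyset^{(n)}$ with $D\not\le_T A$.

(b) If $D\not\le_T\emptyset^{(n-2)}$, there is an $n$-r-cohesive $A\le_{tt}\emptyset^{(n)}$ with $D\not\le_T A$.

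Both hypotheses on $D$ are necessary, by [HJ99, Theorem 4.8].

**Theorem 3.**

(a) There is a computable 2-coloring of $[\omega]^n$ such that every infinite $\Pi^0_n$ homogeneous set is Turing equivalent to $\emptyset^{(n)}$.

(b) Every computable 2-coloring of $[\omega]^n$ has an infinite homogeneous set $A$ that is a difference of two $\Sigma^0_n$ sets and satisfies $A'\le_T\emptyset^{(n)}$.

These theorems answer three questions posed in the arXiv version of [HJ99].

- After Theorem 4.1, the authors ask for which $n$ there is an $n$-cohesive set strictly below $\emptyset^{(n)}$. By Theorem 1(b), there is one for every $n\ge 2$.
- After Theorem 3.16, they ask whether $\Delta^0_3$ 2-r-cohesive sets can avoid any given nontrivial cone. By Theorem 2(b), they can.
- Question 2.7 asks whether every computable 2-coloring of pairs has an infinite $\Pi^0_2$ homogeneous set $A$ with $A'\le_T\emptyset''$. By Theorem 3(a), the answer is no. In particular, the homogeneous sets of [SS], [CJS] and [DJ] cannot in general be taken $\Pi^0_2$.

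## 2. Preliminaries

Arguments of colorings are written in increasing order, and "over $Z$" means relative to $Z$. A computation $\Phi_e^E$ with a finite oracle $E$ may query only numbers $\le\max E$, and none if $E=\emptyset$. We use a computable pairing bijection with $\langle x,y\rangle\ge\max(x,y)$.

Write $P\gg Z$ if $P$ computes a member of every nonempty $\Pi^0_1(Z)$ subclass of $2^\omega$. This implies $Z\le_TP$. We use the following standard facts in relativized form.

**(F1)** [JSo] For every $Z$ there is $P\gg Z$ with $P'\le_{tt}Z'$. If $D\not\le_TZ$, there is $P\gg Z$ with $P'\equiv_TZ'$ and $D\not\le_TP$.

The proof of the low basis theorem gives the first assertion. For the second we may assume $D\le_TZ'$. Between the steps of that proof, use $Z'$ to find an $x$ such that some member of the current class fails to satisfy $\Phi_e^P(x){\downarrow}=D(x)$, and restrict to those members. If there were no such $x$, compactness would give $D\le_TZ$.

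**(F2)** [JSt] If $X\le_TZ$ is infinite and $P\gg Z'$, there is $C\subseteq X$, cohesive over $Z$, with $(C\oplus Z)'\le_TP$.

**(F3)** If $X\le_TP$ is infinite and $D\not\le_TP$, there is a $\Pi^0_1(P)$ set $M\subseteq X$, cohesive over $P$, with $D\not\le_TM\oplus P$.

Indeed, high c.e. degrees can avoid any nontrivial cone [Sa], and each of them contains a maximal set [M]. In (F2) and (F3), one moves the set into $X$ by the increasing enumeration of $X$.

**(F4)** [Sc] If $L\gg Z$, there is a uniformly $L$-computable sequence $(X_i)$ enumerating a *Scott ideal* $\mathcal M$ that contains $Z$. This means that $\mathcal M$ is closed under joins and Turing reducibility, and meets every nonempty $\Pi^0_1(Y)$ subclass of $2^\omega$ with $Y\in\mathcal M$.

**(F5)** [J, proof of Lemma 5.4] If $X\le_TZ$ is infinite, $f:[X]^{m+1}\to2$ is $Z$-computable, and $P\gg Z'$, then $P$ computes an infinite subset of $X$ on which $f$ does not depend on its last argument.

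**(F6)** If $g:[\omega]^2\to k$ is $\emptyset^{(n-2)}$-computable, there is a computable $f:[\omega]^n\to k$ whose infinite homogeneous sets are all $g$-homogeneous. To see this, use the limit lemma to write
$$g(x,y)=\lim_{s_1}\cdots\lim_{s_{n-2}}f(x,y,s_1,\dots,s_{n-2}).$$

**Lemma 4.** Suppose $A(x)$ is computed by an algorithm that has unrestricted access to $P$ and makes at most $b(x)$ adaptive queries to $P'$, where $b$ is computable. Then $A\le_{tt}P'$.

*Proof.* For a binary string $\alpha$, run the algorithm on $x$, answering its queries to $P'$ with the successive bits of $\alpha$. The following statements are $\Sigma^0_1(P)$, uniformly in $x$ and $\alpha$:

- the run reaches query number $|\alpha|+1$, and the queried number is in $P'$;
- the run outputs 1 after at most $|\alpha|$ queries.

Ask all these questions for $|\alpha|\le b(x)$. The answers of the first kind determine the true answer sequence, bit by bit. Those of the second kind then determine $A(x)$. ∎

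The next lemma reduces our constructions to pairs. It refines the induction in [HJ99, Theorem 4.1], using the sparseness argument of [HJ99, Proposition 3.12].

**Lemma 5.** Let $D\not\le_T\emptyset^{(n-2)}$. There are a set $Z$ and an infinite $X\le_TZ$ such that:

- $Z'\equiv_T\emptyset^{(n-1)}$ and $D\not\le_TZ$;
- every subset of $X$ that is 2-cohesive over $Z$ is $n$-cohesive;
- every subset of $X$ that is 2-r-cohesive over $Z$ is $n$-r-cohesive.

*Proof.* We first prove a one-step version.

*Claim.* Let $C$ be cohesive over $V$, let $(C\oplus V)'\le_TW$, and let $m\ge2$. If $A\subseteq C$ is $m$-cohesive over $W$, then $A$ is $(m+1)$-cohesive over $V$. The same holds for r-cohesiveness.

Let $f:[\omega]^{m+1}\to2$ have $f^{-1}(1)$ c.e. in $V$. By cohesiveness, $g(u)=\lim_{y\in C}f(u,y)$ exists for every $u\in[\omega]^m$. The set $g^{-1}(0)$ is $\Sigma^0_2(C\oplus V)$, hence c.e. in $W$.

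Let $h(x)$ be the least $b\ge x$ such that $f(u,y)=g(u)$ whenever $\max u\le x$ and $b<y\in C$. Then $h\le_T(C\oplus V)''\le_TW'$. If $f$ is $V$-computable, both $g$ and $h$ are $W$-computable.

In the computable case, color $x<y$ red iff $y\le h(x)$. In the c.e. case, take a $W$-computable approximation $h_s\to h$ and color $x<y$ red iff $y\le h_s(x)$ for some $s$. This coloring is respectively $W$-computable or $W$-c.e. Since $m\ge2$, $A$ is almost homogeneous for it. Each $x$ forms a red pair with only finitely many $y$, so on a tail of $A$ we have $h(x)<y$ whenever $x<y$. On a smaller tail that is also $g$-homogeneous, $f(u,y)=g(u)$ is constant. This proves the claim.

Now put $Z_0=\emptyset$ and $C_0=\omega$. For $j<n-2$, use (F1) to choose $Z_{j+1}\gg Z_j'$ with $Z_{j+1}'\equiv_T\emptyset^{(j+2)}$ and $D\not\le_TZ_{j+1}$. Use (F2) to choose $C_{j+1}\subseteq C_j$, cohesive over $Z_j$, with $(C_{j+1}\oplus Z_j)'\le_TZ_{j+1}$. Take $Z=Z_{n-2}$ and $X=C_{n-2}$, and apply the claim $n-2$ times. ∎

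## 3. The lower bound

We prove Theorem 1(a), which extends the theorem of [JL]. The greedy three-color rule below is familiar from the coloring of points with respect to intervals; compare [K].

A Boolean combination of $\Sigma^0_n$ sets is a finite union of sets $S\cap T$, with $S\in\Sigma^0_n$ and $T\in\Pi^0_n$. Infinite subsets of $n$-r-cohesive sets are $n$-r-cohesive, and such sets are almost homogeneous for computable 3-colorings. Put $Z=\emptyset^{(n-2)}$. By (F6), it suffices to find, for each infinite $B=S\cap T$, a $Z$-computable $g:[\omega]^2\to3$ for which $B$ is not almost homogeneous.

Choose $Z$-computable functions $q(x,t)$ and $r(x,t)$, nondecreasing in $t$, such that
$$x\in S\iff q(x,\cdot)\text{ is bounded},\qquad x\in T\iff r(x,\cdot)\text{ is unbounded}.$$
The *position* of $x$ at time $t$ is $\pi_t(x)=\langle x,q(x,t)\rangle$. Distinct numbers have distinct positions. If $x\in S$, its position settles to a value $\pi(x)$. Otherwise its position tends to infinity.

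To define $g(\cdot,t)$, process the numbers $x<t$ in order of decreasing $r(x,t)$, breaking ties by size. Among the numbers already processed, consider the one positioned nearest to $x$ on the left and the one positioned nearest on the right, if they exist. Let $g(x,t)$ be the least color given to neither.

Order $B$ by $\pi$. This ordering has type $\omega$. Let $x,x'$ be consecutive in it. Only numbers $y\le\pi(x')$ can ever have a position between $\pi(x)$ and $\pi(x')$. So for all large $t$, the numbers positioned strictly between $x$ and $x'$ form the fixed finite set
$$Y=\{y\in S:\pi(x)<\pi(y)<\pi(x')\}.$$
This set is disjoint from $T$, while $x,x'\in T$. Hence, for large $t$, both $x$ and $x'$ are processed before every member of $Y$. Whichever is processed second has the other as a nearest neighbor, so $g(x,t)\ne g(x',t)$.

Every tail of $B$ contains such a pair $x,x'$, together with arbitrarily large $t$. So no tail of $B$ is homogeneous. ∎

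## 4. Constructing $n$-cohesive sets

**Proposition 6.** If $P\gg\emptyset^{(n-1)}$ and $D\not\le_TP$, there is an $n$-cohesive $A\le_{tt}P'$ with $D\not\le_TA$.

*Proof.* Take $Z,X$ from Lemma 5. By (F2), choose $C\subseteq X$ cohesive over $Z$ with $(C\oplus Z)'\le_TP$. By (F3), choose a $\Pi^0_1(P)$ set $M\subseteq C$, cohesive over $P$, with $D\not\le_TM\oplus P$.

Let $f_e$ be the characteristic function of the $e$th $Z$-c.e. set of pairs. These functions are uniformly $P$-computable, and each limit $\lim_{y\in C}f_e(x,y)$ exists. The sets
$$S_e=\{x:\lim_{y\in C}f_e(x,y)=0\}$$
are uniformly $\Sigma^0_2(C\oplus Z)$. Fix uniformly $P$-computable enumerations $(S_{e,s})_s$ of them.

*Claim.* For each $e$ there is $c_e<2$ such that $S_{e,y}(x)=c_e$ for all $x<y$ in some tail of $M$.

If $M\cap S_e$ is finite, take $c_e=0$. Otherwise $M\subseteq^*S_e$, so almost every number is enumerated into $S_e$ or into the $P$-c.e. set $\omega\setminus M$. Waiting for one of these events gives a total $P$-computable function $h$ with $x\in S_{e,h(x)}$ for almost all $x\in M$.

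Partition $\omega$, computably in $P$, into finite intervals $I_0<I_1<\cdots$ such that $h(x)<\min I_{j+2}$ for $x\in I_j$. By cohesiveness, almost all of $M$ lies in intervals whose indices have the same parity. Next, the set
$$V=\{x:\text{no smaller member of the interval containing }x\text{ is in }M\}$$
is $P$-c.e. and has infinite intersection with $M$. Thus $M\subseteq^*V$, and almost every interval contains at most one member of $M$. It follows that $h(x)<y$ for all $x<y$ in a tail of $M$. So $c_e=1$ works, and the claim is proved.

Define $A$ recursively: put $y\in A$ iff $y\in M$ and
$$f_e(x,y)=1-S_{e,y}(x)\quad\text{for all }x\in A\text{ with }x<y\text{ and all }e\le x.$$
For fixed $x$ and $e$, this equation holds for all large $y\in C$. Therefore $A$ is infinite. By the claim, a tail of $A$ is $f_e$-homogeneous with color $1-c_e$. So $A$ is 2-cohesive over $Z$, and hence $n$-cohesive.

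Finally, $A(y)$ is computed from $P$ and $M\cap[0,y]$. This gives $D\not\le_TA$. Since $M\cap[0,y]$ is found with $y+1$ queries to $P'$, Lemma 4 gives $A\le_{tt}P'$. ∎

*Proof of Theorem 1(b).* By (F1), take $P\gg\emptyset^{(n-1)}$ with $P'\le_{tt}\emptyset^{(n)}$. Apply Proposition 6 with $D=\emptyset^{(n)}$. ∎

*Proof of Theorem 2(a).* By (F1), take $P\gg\emptyset^{(n-1)}$ with $P'\equiv_T\emptyset^{(n)}$ and $D\not\le_TP$. Apply Proposition 6. ∎

*Proof of the Corollary.* The set of $x$ at which a $\emptyset^{(n-1)}$-computable approximation changes at least $j$ times is $\Sigma^0_n$. So if $h$ is bounded, every $h$-approximable set is a Boolean combination of $\Sigma^0_n$ sets, and Theorem 1(a) applies.

Suppose $h$ is unbounded, and take $A$ from Theorem 1(b). Evaluating the truth tables along a $\emptyset^{(n-1)}$-computable enumeration of $\emptyset^{(n)}$ shows that $A$ is $b$-approximable for some computable $b$. Choose a strictly increasing computable $p$ with $h(p(x))\ge b(x)$. The image $p(A)$ is $h$-approximable. It is $n$-cohesive because c.e. colorings pull back along $p$ to c.e. colorings. ∎

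## 5. Cone avoidance for $n$-r-cohesive sets

We prove Theorem 2(b) by building two sets that cannot both compute $D$. The construction never consults $D$, which allows us to bound the number of queries. The compactness argument comes from [SS] and [CJS], and the use of two sets follows the minimal pair idea of [DJ]. The "good" strings below are related to the largeness notions of [MP].

For a Scott ideal $\mathcal M$, an *$\mathcal M$-family* is a family $\mathcal F$ of finite sets that is c.e. in some member of $\mathcal M$. A set is *$\mathcal F$-free* if none of its subsets belongs to $\mathcal F$.

### Setup

Take $Z,X$ from Lemma 5. By (F1), choose $L\gg Z$ with $L'\equiv_T\emptyset^{(n-1)}$ and $D\not\le_TL$. Take $\mathcal M=\{X_i:i\in\omega\}$ as in (F4). Also choose $P\gg\emptyset^{(n-1)}$ with $P'\le_{tt}\emptyset^{(n)}$.

Write $X_i^1=X_i$ and $X_i^0=\omega\setminus X_i$. The sequences $u\in2^\omega$ such that $X\cap\bigcap_{i<k}X_i^{u(i)}$ is infinite for all $k$ form a nonempty $\Pi^0_1(L')$ class. Fix a member $u\le_TP$. Then
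$$\mathcal U=\{X_i:u(i)=1\}$$
is an ultrafilter of the Boolean algebra $\mathcal M$. It contains $X$ and consists of infinite sets. Given an $L$-index for a member of $\mathcal M$, the oracle $L'$ can find that set in the list $(X_i)$. So $P$ can decide whether the set belongs to $\mathcal U$.

Put $f_j(x,y)=X_j(\langle x,y\rangle)$. This list includes every $Z$-computable 2-coloring of pairs. Let $c_j(x)$ be the color satisfying $\{y>x:f_j(x,y)=c_j(x)\}\in\mathcal U$. For a binary string $\tau$, set
$$Y_\tau=\{x:c_j(x)=\tau(j)\text{ for all }j<|\tau|\}.$$
These sets are uniformly $P$-computable. Call a set *$\tau$-homogeneous* if, for each $j<|\tau|$, all its pairs have $f_j$-color $\tau(j)$.

Call $\tau$ *good* if, for every $\mathcal M$-family $\mathcal F$ such that $Y_\tau$ is $\mathcal F$-free, some member of $\mathcal U$ is $\mathcal F$-free.

**Lemma 7.** There is $\gamma\in2^\omega$ all of whose initial segments are good.

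*Proof.* Initial segments of good strings are good, because $\rho\subseteq\tau$ implies $Y_\tau\subseteq Y_\rho$. By König's lemma it suffices to find a good string of each length $k$.

Suppose there is none, and choose a witnessing family $\mathcal F_\tau$ for each $\tau\in2^k$. Consider the partitions $(V_\tau)_{\tau\in2^k}$ of $\omega$ in which each $V_\tau$ is $\mathcal F_\tau$-free. They form a $\Pi^0_1$ class relative to a member of $\mathcal M$. This class contains $(Y_\tau)_{\tau\in2^k}$, so it has a member in $\mathcal M$. Some part $V_\tau$ of that partition belongs to $\mathcal U$, contradicting the choice of $\mathcal F_\tau$. ∎

### Construction

We maintain finite sets $E_0,E_1$, a reservoir $R\in\mathcal U$ lying above both, and a string $\tau$. Initially $E_0$, $E_1$ and $\tau$ are empty, and $R=X$.

A *block* is a finite $\tau$-homogeneous subset of $R$. We add only blocks contained in $Y_\tau$ to the sets $E_a$. Immediately after a step that adds elements, we shrink $R$ to those $y\in R$ such that, for every element $x$ just added,
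$$y>x\quad\text{and}\quad f_j(x,y)=\tau(j)\text{ for all }j<|\tau|.$$
The new reservoir is still in $\mathcal U$.

*Testing* an $\mathcal M$-family $\mathcal F$, given by an $L$-c.e. index, has three possible outcomes.

- **Positive:** $Y_\tau$ includes a member of $\mathcal F$. Find one.
- **Negative:** $Y_\tau$ is $\mathcal F$-free, and so is some member of $\mathcal U$. Find such a member and intersect $R$ with it.
- **Failure:** neither holds. In this case $\tau$ is not good.

The oracle $L'\le_TP$ decides whether $X_i$ is $\mathcal F$-free. So a test needs at most two queries to $P'$, and is otherwise $P$-computable.

At stage $s$, remove $[0,s)$ from $R$, write $|\tau|=\langle e_0,e_1\rangle$, and perform the following steps. If any test fails, the stage ends at once and is said to *fail*. Otherwise it *succeeds*.

1. Test the family of singletons from $R$. A negative outcome is impossible, since every member of $\mathcal U$ meets $R$. Add the singleton found to both $E_0$ and $E_1$.

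2. Test the family of unions $F\cup F^*$, where $F,F^*$ are blocks such that, for some $m$,
$$\Phi_{e_0}^{E_0\cup F}(m){\downarrow}\ne\Phi_{e_0}^{E_0\cup F^*}(m){\downarrow}.$$
If the outcome is negative, end the stage. If it is positive, fix such $F,F^*\subseteq Y_\tau$ and $m$.

3. Test the family of blocks $G$ with $\Phi_{e_1}^{E_1\cup G}(m){\downarrow}$. If the outcome is negative, end the stage. If it is positive, add the block $G$ found to $E_1$. At the same time, add to $E_0$ one of $F,F^*$ whose value at $m$ differs from $\Phi_{e_1}^{E_1\cup G}(m)$.

After a successful stage, replace $\tau$ by $\tau0$. After a failed stage, write $\tau=\rho01^j$ and replace it by $\rho1$. Elements added to $E_0$ or $E_1$ are never removed. Let $A_a\subseteq X$ be the union of all values of $E_a$.

### Verification

By induction, $\tau$ is always an initial segment of $\gamma$ or branches to the left of $\gamma$. Failure can occur only in the second case, and then $\tau$ contains a 0. So the construction never gets stuck.

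The successive values of $\tau$ follow a depth-first search of $2^{<\omega}$ and never repeat. Hence, for each $k$, eventually $|\tau|\ge k$ and $\tau{\restriction}k$ has a fixed value $\sigma_k$. The search enters the subtree above $\sigma_k$ at its root, say at stage $s_k$. It never returns to a subtree it has left. So stage $s_k$ succeeds, and all later values of $\tau$ extend $\sigma_k$.

Each successful stage adds an element to both sides, so $A_0$ and $A_1$ are infinite. The elements added to $A_a$ from stage $s_k$ onward form a $\sigma_k$-homogeneous set. Thus both sets are 2-r-cohesive over $Z$, and hence $n$-r-cohesive.

Each stage makes at most six queries to $P'$, and stage $s$ adds only numbers $\ge s$. So $A_a(x)$ is determined with at most $6(x+1)$ queries. By Lemma 4,
$$A_a\le_{tt}P'\le_{tt}\emptyset^{(n)}.$$

Suppose that $D=\Phi_{e_0}^{A_0}=\Phi_{e_1}^{A_1}$. Let $k=\langle e_0,e_1\rangle$, and consider $E_0,E_1,R$ at the end of stage $s_k$. Each $A_a\setminus E_a$ is a $\sigma_k$-homogeneous subset of $R$.

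A positive outcome in Step 3 would make the two functionals disagree at $m$. A negative outcome there would make $\Phi_{e_1}^{A_1}(m)$ diverge. So Step 2 had a negative outcome.

Now, given $m$, search for a finite $\sigma_k$-homogeneous $F\subseteq R$ with $\Phi_{e_0}^{E_0\cup F}(m){\downarrow}$. Some initial segment of $A_0\setminus E_0$ has this property and gives the value $D(m)$. By the negative outcome of Step 2, all such $F$ give the same value. The search is $L$-computable, so $D\le_TL$, a contradiction.

Therefore one of $A_0,A_1$ does not compute $D$. ∎

## 6. A coloring whose $\Pi^0_n$ solutions are complete

We prove Theorem 3(a), refining the diagonalization of [J, Theorem 3.1]. The additional idea is to act only against finite sets that are already homogeneous. Two such sets of opposite colors share at most one point.

Put $Z=\emptyset^{(n-2)}$. For $k=\langle e,m\rangle$, let $H_k$ be the finite set with canonical index $\Phi_e^{Z'}(m)$, if this computation converges. Let $H_{k,t}$ be the usual $Z$-computable approximation at stage $t$, taken to be empty when there is no current value. If $H_k$ is defined, then $H_{k,t}=H_k$ for all large $t$.

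We define a $Z$-computable $g:[\omega]^2\to2$ by recursion on the larger argument. At stage $t$, all pairs from $[0,t)$ have been colored. Call $k<t$ *active with color $i$* if $H_{k,t}\subseteq[0,t)$ has at least two elements and is $g$-homogeneous with color $i$. For $x<t$, take the least active $k$ with $x\in H_{k,t}$, and let $g(x,t)$ be the opposite of its color. If there is no such $k$, put $g(x,t)=0$.

*Claim.* Suppose $A$ is infinite, $H_k$ is defined, and both are $g$-homogeneous with color $i$. Then $|A\cap H_k|\le k+1$.

We may assume $|H_k|\ge2$. Choose $t\in A$ so large that $H_{k,t}=H_k$ and $k$ is active at stage $t$. If $x\in A\cap H_k$, then $g(x,t)=i$. So $x$ belongs to $H_{j,t}$ for some $j<k$ that is active with color $1-i$. Each such $H_{j,t}$ meets $H_k$ in at most one point. This proves the claim.

Now let $A=\{a_0<a_1<\cdots\}$ be $\Pi^0_n$ and $g$-homogeneous with color $i$. Write $A=\bigcap_sA_s$, where $(A_s)$ is decreasing and uniformly $Z'$-computable.

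Let $\theta$ be any partial $Z'$-computable function. Consider the following $Z'$-procedure. On input $m$, wait for $\theta(m)$ to converge. Then wait for an $s$ such that $A_s\cap[0,\theta(m)]$ is homogeneous with color $i$, and output this set. The second wait always ends.

If $e$ is an index for this procedure, the claim gives
$$|A\cap[0,\theta(m)]|\le\langle e,m\rangle+1$$
whenever $\theta(m)$ converges. Thus the total $A$-computable function $m\mapsto a_{\langle e,m\rangle+1}$ exceeds $\theta$ on its domain.

For $j<n$, apply this to the function giving the stage at which $m$ enters $\emptyset^{(j+1)}$ in its enumeration from $\emptyset^{(j)}$. We obtain $\emptyset^{(j+1)}\le_TA\oplus\emptyset^{(j)}$. By induction, $\emptyset^{(n)}\le_TA$. The reverse reduction holds because $A$ is $\Pi^0_n$.

Applying (F6) to $g$ gives the required computable coloring of $[\omega]^n$. ∎

## 7. Differences of two $\Sigma^0_n$ sets suffice

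For Theorem 3(b) we need a version of Seetapun's finite configurations [SS] in which no number is used twice.

Let $\mathcal F_0,\mathcal F_1$ be families of nonempty finite sets. A *disjoint tree* for them is a nonempty finite tree $T$ of increasing sequences, identified with their ranges, such that:

- every leaf belongs to $\mathcal F_1$;
- for every non-leaf $G$, the set $F_G=\{x:G^\frown x\in T\}$ belongs to $\mathcal F_0$;
- the sets $F_G$ are pairwise disjoint.

**Lemma 8.** Let $\mathcal M$ be a Scott ideal, let $R\in\mathcal M$ be infinite, and let $\mathcal F_0,\mathcal F_1$ be $\mathcal M$-families of nonempty sets. Suppose no infinite subset of $R$ in $\mathcal M$ is $\mathcal F_0$-free or $\mathcal F_1$-free. Then there is a disjoint tree with entries in $R$.

*Proof.* Call a finite set *$N$-large* if it is not a union of $N$ sets that are $\mathcal F_0$-free. This property is c.e. in a member of $\mathcal M$, uniformly in $N\ge1$. Every tail of $R$ has an $N$-large subset. Otherwise compactness would give a partition of that tail into $N$ free sets. We could choose this partition in $\mathcal M$, and one of its parts would be infinite.

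We can therefore construct, computably in a member of $\mathcal M$, finite subsets $I_0<I_1<\cdots$ of $R$ as follows. With
$$N_j=2^{|I_0|+\cdots+|I_{j-1}|},$$
the set $I_j$ is a union of $N_j^2$ disjoint $N_j$-large sets, called its *cells*.

A *node* is a finite subset of $\bigcup_jI_j$ that meets each $I_j$ at most once. We define the *winning* nodes inductively. A node $G$ wins if either

1. $G\in\mathcal F_1$; or
2. for some $j$ with $G\subseteq I_0\cup\dots\cup I_{j-1}$, at least $N_j$ cells of $I_j$ include a set $F\in\mathcal F_0$ such that $G\cup\{x\}$ wins for every $x\in F$.

Each use of rule 2 has finitely many premises. So every winning node has a finite rank, namely the least height of a derivation that it wins.

Suppose $\emptyset$ does not win. We choose $x_j\in I_j$ so that no subset of $\{x_0,\dots,x_j\}$ wins. Given $x_0,\dots,x_{j-1}$, consider the $2^j\le N_j$ subsets $G$ of these points, and put
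$$W_G=\{x\in I_j:G\cup\{x\}\text{ wins}\}.$$
Since $G$ does not win, fewer than $N_j$ cells $K$ have $K\cap W_G$ not $\mathcal F_0$-free. As there are $N_j^2$ cells, some cell $K$ has $K\cap W_G$ free for every $G$. Because $K$ is $N_j$-large, we can choose $x_j\in K\setminus\bigcup_GW_G$.

The set $\{x_j:j\in\omega\}$ is $\mathcal F_1$-free. So the $\mathcal F_1$-free sets consisting of one point from each $I_j$ form a nonempty $\Pi^0_1$ class relative to a member of $\mathcal M$. This class meets $\mathcal M$, contrary to the hypothesis.

Thus $\emptyset$ wins. For every winning $G\notin\mathcal F_1$, fix an index $j(G)$ for which rule 2 applies with premises of smaller rank. At most $N_j$ nodes have $j(G)=j$, and each has at least $N_j$ suitable cells. We can therefore assign distinct suitable cells to these nodes. Choose a witnessing set $F_G$ in the cell assigned to $G$.

Starting from $\emptyset$, give each $G\notin\mathcal F_1$ the successors $G\cup\{x\}$ for $x\in F_G$. The resulting tree is finitely branching, and ranks decrease along its branches. So it is finite, and it is a disjoint tree. ∎

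### Proof of Theorem 3(b)

Let $f:[\omega]^n\to2$ be computable. Apply (F1) and (F5) $n-2$ times. This gives a set $Z$ with $Z'\equiv_T\emptyset^{(n-1)}$, an infinite $X\le_TZ$, and a $Z$-computable coloring $g$ such that $f(x_1,\dots,x_n)=g(x_1,x_2)$ on $[X]^n$. Choose $L\gg Z$ with $L'\equiv_TZ'$, and take $\mathcal M=\{X_k:k\in\omega\}$ as in (F4).

**Conditions.** We use first-jump forcing as in [CJS], but allow finite reservoirs. A condition is a tuple $(E_0,E_1,e_0,e_1,R)$ such that:

- $e_0,e_1\in\omega$, and $E_i\subseteq X$ is finite and $g$-homogeneous with color $i$;
- the reservoir $R\subseteq X$ belongs to $\mathcal M$ and lies above $E_0\cup E_1$;
- $g(x,y)=i$ for all $x\in E_i$ and $y\in R$.

For such a condition, let $\mathcal F_i$ consist of the nonempty finite $F\subseteq R$ that are homogeneous with color $i$ and satisfy $\Phi_{e_i}^{E_i\cup F}(e_i){\downarrow}$. An *extension on side $i$* increases $e_i$ by one and is of one of two kinds.

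- A *positive* extension by $F\in\mathcal F_i$ adds $F$ to $E_i$. It shrinks $R$ to those $y\in R$ with $y>\max F$ and $g(x,y)=i$ for all $x\in F$.
- A *negative* extension replaces $R$ by an $\mathcal F_i$-free subset belonging to $\mathcal M$.

A disjoint tree for $\mathcal F_0,\mathcal F_1$ gives a finite list of *options*. First list the positive extensions on side 0 by the sets $F_G$. Then list the positive extensions on side 1 by the leaves, in lexicographic order.

If $R$ is infinite, some option has an infinite reservoir. To see this, let $y\in R$ exceed all entries of the tree. Either some $F_G$ has $g(x,y)=0$ for all its members $x$, or we can walk from the root to a leaf through entries $x$ with $g(x,y)=1$. So $y$ lies in the reservoir of one of the finitely many options.

**Construction.** Using $L'$, we maintain a finite chain of successive extensions, beginning with $(\emptyset,\emptyset,0,0,X)$. At stage $s$, let $p$ be the last condition in the chain whose reservoir $R$ has an element greater than $s$. Delete all conditions after $p$, and then do the following.

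1. If $p$ has no tree yet, ask whether it has a disjoint tree whose entries exceed those of all trees chosen so far. If so, assign one to $p$.
2. If $p$ now has a tree, append its next unused option, if any remains.
3. If $p$ still has no tree, examine the next pair $(i,k)\in2\times\omega$ not yet examined for $p$, in a fixed enumeration. If $R\cap X_k$ is $\mathcal F_i$-free, append the corresponding negative extension.

Every appended condition is treated as a new object, with no tree and no pairs examined. All questions asked are $\Sigma^0_1(L)$ or $\Pi^0_1(L)$.

**The permanent chain.** A condition with an infinite reservoir is never deleted, and one with a finite reservoir is eventually deleted.

We claim that every condition $p$ in the chain with an infinite reservoir eventually gets a successor with an infinite reservoir. Otherwise $p$ is selected at infinitely many stages. If it receives a tree, all its options are tried, and one of them has an infinite reservoir. If it never receives a tree, then Lemma 8, applied to a tail of $R$, shows that some $R\cap X_k$ is infinite and $\mathcal F_i$-free for some $i$. The pair $(i,k)$ is eventually examined. Both cases give a contradiction.

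The permanent conditions therefore form an infinite chain. It is computable from $L''\equiv_T\emptyset^{(n)}$, which decides whether a reservoir is infinite. Fix a side $i$ on which this chain extends infinitely often, and let $A$ be the union of its sets $E_i$. Then $A$ is homogeneous for $g$, and hence for $f$.

The set $A$ is infinite. Given $b$, choose $e$ such that $\Phi_e^E(e)$ converges exactly when $E$ has an element greater than $b$. The permanent extension taking $e_i$ from $e$ to $e+1$ cannot be negative, because its infinite reservoir would include a singleton in $\mathcal F_i$. So $A$ has an element greater than $b$.

For every $e$, we have $e\in A'$ iff the permanent extension taking $e_i$ from $e$ to $e+1$ is positive. Thus $A'\le_T\emptyset^{(n)}$.

**Definability.** Let $A_s$ be the set $E_i$ of the last condition in the chain at the end of stage $s$. This is an $L'$-computable approximation. It converges to $A$, since extensions of a permanent condition add only numbers above its set $E_i$.

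A number $x$ occurs in at most one of the chosen trees. Within that tree it belongs to exactly one set $F_G$. If $i=0$, exactly one option adds $x$ to $E_i$. If $i=1$, the options adding $x$ to $E_i$ correspond to the leaves extending $G^\frown x$, and these are consecutive in the list. The passage from one option to the next happens within a single stage, and the tree of a deleted condition is never used again.

It follows that $\{s:x\in A_s\}$ is an interval. Hence
$$A=\{x:\exists s\ (x\in A_s)\}\setminus\{x:\exists s\ (x\in A_s\setminus A_{s+1})\}.$$
Both sets on the right are c.e. in $L'\equiv_T\emptyset^{(n-1)}$, and so are $\Sigma^0_n$. ∎
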